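# Policy Change for Arbitrary Real-Time Monitors

Claude

*Autonomous unpublished manuscript*

## Abstract

A runtime monitor supports policy change if it can switch to a new specification using only its current state. Hublet, Nevatia and Schneider proved that deciding this is $\mathbf F_{\omega^\omega}$-complete for real-time past metric temporal logic (pMTL) when monitors are treelike, and left decidability open for arbitrary monitors. We show that the problem for arbitrary monitors is decidable and has the same complexity. This remains true for metric temporal logic (MTL) with both past and future operators, provided that no future operator is punctual. For pMTL we also construct the change function: after preprocessing the two policies, it runs in time linear in the monitor's state. With punctual future operators the problem becomes undecidable, even for pure future MTL, whose satisfiability problem is decidable.

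## 1 Introduction

An online monitor reads the events of a running system one at a time and reports whether the trace so far satisfies a policy. To save memory, it discards whatever it no longer needs. This causes trouble when the policy is revised while the system keeps running, since the new policy may depend on events that have been forgotten.

Hublet, Nevatia and Schneider [8] formalised this as the *policy change* problem. Their main theorem concerns real-time pMTL and *treelike* monitors, which keep a separate state for every subformula. For these, the problem is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$. The treelike assumption makes the answer depend on how a policy is written, and it excludes monitors that drop information which cannot affect any verdict. Without it, they solve the discrete-time problem and leave the real-time problem open. They also ask for efficient ways to compute the change, and for extensions to logics with past and future.

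*Problem statement.* Call two trace prefixes equivalent for a policy if no continuation tells them apart. Change from $\phi_1$ to $\phi_2$ fails for some monitor exactly when two prefixes are equivalent for $\phi_1$ but not for $\phi_2$. We must therefore decide whether *there are* two prefixes that agree on *all* continuations. In real time there are infinitely many equivalence classes, and this alternation cannot be resolved by exploring a finite state space.

*Related work.* Carwehl et al. [3] and Yuan [17] give methods that adapt particular monitors to particular kinds of change. The decision problem was introduced in [8]. Nerode-style equivalences have been studied for deterministic timed automata [5, 16], mainly for learning. Timed monitorability [2, 6] asks a different question, namely whether verdicts can become definitive. Madnani, Krishna and Pandya [10] showed that satisfiability is decidable when punctual intervals occur only in the past or only in the future. We find that policy change separates these two cases.

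Our proofs build on several known techniques:

- Ordering clock values by fractional part and applying Higman's lemma is due to Ouaknine and Worrell [13] and to Lasota and Walukiewicz [9].
- The bounded variability of non-punctual operators goes back to Alur, Feder and Henzinger [1].
- Coding bounded stretches of time as words follows Ouaknine, Rabinovich and Worrell [12].
- Our treatment of the distant future by finitely many bits is related to the separation of bounded and unbounded operators in [7].
- Our undecidability proof adapts Mayr's restart technique for lossy counter machines [11].

*Contributions and outline.* Sections 2 and 3 fix notation and state the problem in a form that includes the treelike case. Our contributions are as follows.

1. Policy change for arbitrary monitors is $\mathbf F_{\omega^\omega}$-complete for real-time pMTL, and more generally for MTL without punctual future operators (Section 4). A key step is that distinguishable prefixes can be distinguished by a continuation whose length depends only on the policy.
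2. For pMTL, a linear-time change function can be synthesised whenever change is possible. The preprocessing cannot be made multiply recursive (Section 5).
3. Policy change is undecidable for future MTL (Section 6).

The table shows the resulting picture for real time. Deferred proofs are in Appendix A.

| Policy language | Treelike monitors | Arbitrary monitors |
|---|---|---|
| pMTL | $\mathbf F_{\omega^\omega}$-complete [8] | $\mathbf F_{\omega^\omega}$-complete (Theorems 13, 14) |
| MTL without punctual future | – | $\mathbf F_{\omega^\omega}$-complete (Theorems 13, 14) |
| Future MTL | – | undecidable (Theorem 17) |

## 2 Preliminaries

### 2.1 Metric Temporal Logic

A *trace* is a finite sequence of events $(\sigma_i,\tau_i)$, where $\sigma_i$ is a subset of a finite set of predicates and the timestamps $\tau_i\in\mathbb R$ are non-decreasing. The indices $i$ are its *time-points*. Formulae are given by
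$$\phi ::= \mathsf{true}\mid P\mid\neg\phi\mid\phi\vee\phi\mid\phi\,\mathsf S_I\,\phi\mid\phi\,\mathsf U_I\,\phi ,$$
where $I$ is an interval with endpoints in $\mathbb N\cup\{\infty\}$. An omitted interval means $[0,\infty)$.

Both temporal operators are strict. Thus $\alpha\,\mathsf S_I\,\beta$ holds at $i$ if $\beta$ holds at some $j<i$ with $\tau_i-\tau_j\in I$, and $\alpha$ holds at all time-points strictly between $j$ and $i$. The operator $\mathsf U_I$ is its mirror image. We abbreviate
$$\bullet_I\beta=\mathsf{false}\,\mathsf S_I\,\beta,\qquad \blacklozenge_I\beta=\mathsf{true}\,\mathsf S_I\,\beta,\qquad \bigcirc_I\beta=\mathsf{false}\,\mathsf U_I\,\beta,\qquad \Diamond_I\beta=\mathsf{true}\,\mathsf U_I\,\beta .$$
A superscript $\le$ denotes the non-strict variant. For instance, $\alpha\,\mathsf S_I^{\le}\beta$ is $\alpha\wedge(\alpha\,\mathsf S_I\,\beta)$ if $0\notin I$, and $\beta\vee(\alpha\wedge(\alpha\,\mathsf S_I\,\beta))$ otherwise. We write $\Box\psi$ for $\neg\Diamond^{\le}\neg\psi$.

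A formula is in *pMTL* if it contains no $\mathsf U$. This includes the logic of [8]. A formula is *past-punctual* if it contains no $\mathsf U_{[a,a]}$ with $a>0$. Past-punctual MTL contains pMTL, as well as MITL [1] with past and future.

A non-empty trace *satisfies* $\phi$ if $\phi$ holds at its last time-point. The usual reading of a future formula $\psi$, at the first time-point, is expressed by $\mathrm{first}(\psi)=\blacklozenge^{\le}(\neg{\bullet}\mathsf{true}\wedge\psi)$.

### 2.2 Online Monitors

A *monitor* for a finite set $\Gamma$ of formulae is a deterministic transducer with an arbitrary state space. In each step it reads a set of predicates and the delay since the previous event. It then outputs the members of $\Gamma$ satisfied by the trace read so far. Two states are *bisimilar*, written $q\simeq q'$, if they produce the same outputs on all inputs.

Formulae see only differences of timestamps, so we place the moment of change at time $0$. A *prefix* is a trace that is empty or ends at time $0$. A *continuation* is a non-empty trace whose timestamps are at least $0$.

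### 2.3 Fast-Growing Complexity

For a function $h$, let $F_{h,0}=h$, $F_{h,\alpha+1}(x)=F_{h,\alpha}^{x+1}(x)$ and $F_{h,\lambda}(x)=F_{h,\lambda(x)}(x)$, with the standard fundamental sequences. Taking $h(x)=x+1$ gives the functions $F_\alpha$. The class $\mathbf F_{\omega^\omega}$ consists of the problems decidable in time $F_{\omega^\omega}$ of a multiply-recursive function of the input size. Hardness refers to multiply-recursive reductions.

A sequence of words is *bad* if no word is a scattered subword of a later one. We use three published facts.

- **(F1)** [15, Section 5] Suppose $g(x+1)\ge g(x)+1\ge x+2$ for all $x$, and let $h(x)=x\,g(x)$. For $x\geq 1$, a bad sequence $u_0,u_1,\dots$ over $p\ge2$ letters with $|u_a|<g^a(x)$ has length at most $F_{h,\omega^{p-1}}((p-1)x)$.
- **(F2)** [14, Section 4] Using $F_{h,\omega^\omega}$ in place of $F_{\omega^\omega}$ defines the same class whenever $h$ is strictly increasing and primitive recursive.
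- **(F3)** [4, 13, 14] Satisfiability of future MTL over finite traces is $\mathbf F_{\omega^\omega}$-complete, and hence not multiply recursive. By time reversal, the same holds for pMTL.

## 3 Policy Change

Fix monitors for two finite sets $\Gamma_1,\Gamma_2$, and let $q_i(s)$ be the state that the $i$-th monitor reaches on a prefix $s$.

**Definition 1** ([8]). A function $C$ between the two state spaces *implements policy change* if $q\simeq q_1(s)$ implies $C(q)\simeq q_2(s)$, for all states $q$ and prefixes $s$.

Write $s\sim_\Gamma s'$ if, for every continuation $w$, the traces $sw$ and $s'w$ satisfy the same members of $\Gamma$. The following is shown in [8, Section 6] for single pMTL formulae, by an argument that does not depend on the logic.

**Lemma 2.** *For any choice of the two monitors, some function implements policy change iff ${\sim_{\Gamma_1}}\subseteq{\sim_{\Gamma_2}}$.*

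**Definition 3** (PolicyChange\*).

**Input:** finite sets $\Gamma_1,\Gamma_2$ of formulae.

**Output:** 1 if ${\sim_{\Gamma_1}}\subseteq{\sim_{\Gamma_2}}$, and 0 otherwise.

A *counterexample* is a pair of prefixes related by $\sim_{\Gamma_1}$ but not by $\sim_{\Gamma_2}$.

Singleton sets of pMTL formulae give the problem left open in [8]. The treelike problem is also a special case. Let $\mathrm{sub}(\phi)$ be the set of since-subformulae of a pMTL formula $\phi$. Two prefixes are related by $\sim_{\mathrm{sub}(\phi)}$ iff, for every delay, each of these subformulae would have the same value at one further event after that delay (see (C2) and (C3) below). This is the condition that characterises treelike indistinguishability in [8, Section 4.2].

**Example 4.** Consider
$$\phi_A=\blacklozenge_{[1,1]}P\wedge\blacklozenge_{[2,2]}Q,\qquad \phi_B=\blacklozenge_{[1,1]}P,\qquad \phi_C=\blacklozenge_{[1,1]}(P\wedge\blacklozenge_{[1,1]}Q).$$
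A treelike monitor can change from $\phi_A$ to its subformula $\phi_B$. An arbitrary monitor may be unable to: the prefixes $(\{P\},0)$ and $(\emptyset,0)$ are equivalent for $\phi_A$, because there is no $Q$ at time $-1$, but they are not equivalent for $\phi_B$. Conversely, $\phi_C$ and $\phi_A$ are equivalent formulae, so change between them is possible. The same two prefixes show that treelike change from $\phi_C$ to $\phi_A$ is impossible.

## 4 Deciding Policy Change

We bound the size of a smallest counterexample. We first describe what information crosses a cut in a trace (Section 4.1). A well-quasi-order on cuts then bounds the continuations that matter (Section 4.2). Next, we split each prefix into a recent window and an older part (Section 4.3). We shrink the windows with a finite automaton (Section 4.4) and the older parts with the same well-quasi-order (Section 4.5).

Throughout, $\Gamma_1$ and $\Gamma_2$ are past-punctual. Let $\Phi$ be the set of their subformulae and $n=|\Phi|\ge1$. Let $\Phi_{\mathsf S}$ and $\Phi_{\mathsf U}$ be the since- and until-formulae in $\Phi$, and let the integer $M\ge1$ bound all finite interval endpoints.

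### 4.1 Contexts

A *labelling* assigns a set $\lambda_i\subseteq\Phi$ to each time-point of a trace. A *past context* is a function $V:\mathbb R\to2^{\Phi_{\mathsf S}}$, and a *future context* is a function $Y:\mathbb R\to2^{\Phi_{\mathsf U}}$. We write $\mathbf 0$ for the constant $\emptyset$. Intuitively, $V(x)$ lists the since-formulae that would hold at the next event if it occurred at time $x$.

An event $e$ with label $\lambda$ and timestamp $\tau$ acts on contexts. For $\theta=\alpha\,\mathsf S_I\,\beta$ and $\eta=\alpha\,\mathsf U_I\,\beta$, put
$$\begin{aligned}
\theta\in(V\triangleright e)(x)&\iff(\beta\in\lambda\text{ and }x-\tau\in I)\text{ or }(\alpha\in\lambda\text{ and }\theta\in V(x)),\\
\eta\in(e\triangleleft Y)(x)&\iff(\beta\in\lambda\text{ and }\tau-x\in I)\text{ or }(\alpha\in\lambda\text{ and }\eta\in Y(x)).
\end{aligned}$$
A labelled trace $r$ acts event by event, from left to right in $V\triangleright r$ and from right to left in $r\triangleleft Y$. It is *valid in $(V,Y)$* if every label obeys the clauses for $\mathsf{true}$, predicates and Boolean connectives, and
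$$\lambda_i\cap\Phi_{\mathsf S}=(V\triangleright r_{<i})(\tau_i),\qquad\lambda_i\cap\Phi_{\mathsf U}=(r_{>i}\triangleleft Y)(\tau_i).$$

A *retiming* is an increasing bijection $\pi:\mathbb R\to\mathbb R$ with $\pi(x+1)=\pi(x)+1$. It acts on traces through their timestamps, and on contexts by $\pi V=V\circ\pi^{-1}$.

The first of the following facts is an induction on formulae, and the others are immediate from the definitions.

- **(C1)** Every trace has exactly one valid labelling in $(V,Y)$. In $(\mathbf 0,\mathbf 0)$, it labels each time-point with the subformulae true there.
- **(C2)** Validity depends on $V$ and $Y$ only at the timestamps of the trace. The value $(V\triangleright r)(x)$ depends on $V$ only through $V(x)$, and likewise for $\triangleleft$.
- **(C3)** A labelled trace $rr'$ is valid in $(V,Y)$ iff $r$ is valid in $(V,r'\triangleleft Y)$ and $r'$ is valid in $(V\triangleright r,Y)$.
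- **(C4)** If $r$ has timestamps at most $t$ and $V$ is constant on $(t+M,\infty)$, then so is $V\triangleright r$.
- **(C5)** Retimings preserve the conditions $x-y\in I$. Hence they commute with both actions and preserve validity.

A *breakpoint* of a function is a point at which it is not locally constant. We say that $Y$ is *generated after $t$* if it agrees on $(-\infty,t]$ with $r\triangleleft\mathbf 0$ for some labelled trace $r$ whose timestamps are at least $t$. The next lemma is the only place where we use the restriction on future operators.

**Lemma 5.** *If $Y$ is generated after $t$, its restriction to $(-\infty,t]$ has at most $K=2n(M+1)$ breakpoints, all in $[t-M,t]$.*

### 4.2 Shortening Traces

A past context may have arbitrarily many breakpoints, but the events after a cut read it at only finitely many points. As the cut moves left by one event, at most one such point is added. Higman's lemma therefore yields two cuts between which the events can be removed.

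Let $L(k,\ell)$ be the maximal length of a bad sequence $u_0,u_1,\dots$ over $p(k)$ letters with $|u_a|\le kK+\ell+2+a$. Here $p(k)$ is the size of the alphabet used in the proof of the next lemma. It is elementary in $n+M+k$ and, crucially, does not depend on $\ell$.

**Lemma 6** (Shortening). *Let $t_0\le t_1$, let $r$ be a trace with timestamps in $[t_0,t_1]$, and let $D\subseteq[t_1,\infty)$ have at most $\ell$ points in $[t_1,t_1+M]$. For $m=1,\dots,k$, let $V^m$ be constant on $(t_0+M,\infty)$, let $Y^m$ be generated after $t_1$, and let $r^m$ be the valid labelling of $r$ in $(V^m,Y^m)$.*

*Then there are a retiming $\pi$ with $t_0\le\pi t_1$ and a trace $\tilde r$ of length at most $\min(|r|,L(k,\ell))$, with timestamps in $[t_0,\pi t_1]$, whose valid labellings $\tilde r^m$ in $(V^m,\pi Y^m)$ satisfy:*

*(a) $(\tilde r^m\triangleleft\pi Y^m)(x)=(r^m\triangleleft Y^m)(x)$ for all $x\le t_0$;*

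*(b) $(V^m\triangleright\tilde r^m)(\pi x)=(V^m\triangleright r^m)(x)$ for all $x\in D$.*

Put $L_1=L(2,1)+1$. A continuation is *short* if it has at most $L_1$ events and its timestamps are at most $L_1(M+1)$.

**Corollary 7.** *Let $\psi\in\Phi$.*

*(a) If some continuation makes two prefixes disagree on $\psi$, then a short one does.*

*(b) Suppose $\Phi_{\mathsf U}=\emptyset$, and let $V,V'$ be constant on $(M,\infty)$. If the valid labellings of some continuation in $V$ and in $V'$ disagree on $\psi$ at the last time-point, then this happens for a short continuation.*

### 4.3 Summaries of Prefixes

With future operators, the labels of a prefix depend on its continuation. However, the continuation can influence the old part of a prefix in only boundedly many ways. Put $N=nM+1$ and $k=2^{|\Phi_{\mathsf U}|}$.

**Definition 8.** A *summary* $\Sigma$ consists of a trace $z$ with timestamps in $[-N,0]$, called its *window*, and $k$ *scenarios* $(V^m,Y^m)$. Each $V^m$ is constant on $[0,\infty)$, and each $Y^m$ is generated after $-N$. The summary records $V^m$ only at the timestamps of $z$ and on $[0,\infty)$, and $Y^m$ only on $(-\infty,-N]$.

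- $\Sigma$ *predicts* the label $\lambda$ for a continuation $w$ if, for some $m$, the valid labelling $v$ of $zw$ in $(V^m,\mathbf 0)$ has last label $\lambda$ and satisfies $v\triangleleft\mathbf 0=Y^m$ on $(-\infty,-N]$.
- A trace $r$ with timestamps at most $-N$ *realises* $\Sigma$ if $rz$ is a prefix and, for every $m$, the valid labelling $r^m$ of $r$ in $(\mathbf 0,Y^m)$ satisfies $\mathbf 0\triangleright r^m=V^m$ at the timestamps of $z$ and on $[0,\infty)$.
- A *sub-summary* is obtained by deleting events of $z$ other than the last one.

Deleting events from the window only removes demands on the older part. This is what lets us shrink the two parts one after the other.

**Lemma 9.**

*(a) If $r$ realises a summary with window $z$, it realises every sub-summary. Moreover, any label that the summary predicts for $w$ is the true last label of $rzw$.*

*(b) Every prefix $s$ can be written as $rz$, where $r$ realises a summary $\Sigma_s$ with window $z$ that predicts a label for every continuation.*

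*(c) A realised summary whose window has at most $\ell$ events is realised by a trace of length at most $L(k,\ell)$ with timestamps at least $-N-(M+1)L(k,\ell)$.*

### 4.4 Shrinking the Windows

A *diagram* is a tuple of finite timed words over finite alphabets, with timestamps in $[-B,B]$ for an integer $B$. First-order formulae over diagrams quantify over positions of the words and over reals in $[-B,B]$. Their atoms test the letter at a position, compare two positions of one word, or state $x-y\le c$. In the last case $c$ is an integer, and $x,y$ are real variables, timestamps of positions, or $0$.

The *code* of a diagram is a word with one *column* for each fractional part of a timestamp and for $0$, in increasing order. A column consists of a separator followed by the positions with that fractional part, ordered by word and then by position. Each position is written as the index of its word, the integer part of its timestamp, and its letter.

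The following is a version of the bounded-time technique of [12].

**Lemma 10.** *The truth of a first-order sentence in a diagram depends only on the diagram's code. A deterministic finite automaton accepting exactly the codes of its models can be computed in time primitive recursive in the sentence, the alphabets and $B$.*

Say that two summaries are *in conflict* if

1. for every short continuation, they predict labels that agree on $\Gamma_1$, and
2. for some short continuation, they predict labels that disagree on $\Gamma_2$.

Short continuations have bounded length and duration, so being in conflict is a first-order property. We can therefore pump.

**Lemma 11.** *One can compute a number $\ell\ge1$, in time primitive recursive in $L_1$ and the input, with the following property. Any two summaries in conflict have sub-summaries that are in conflict and whose windows have at most $\ell$ events.*

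### 4.5 The Decision Procedure

Fix this $\ell$ and put $L_2=L(k,\ell)+\ell$.

**Lemma 12.** *The following are equivalent:*

*(i) there is a counterexample;*

*(ii) there are two realised summaries in conflict;*

*(iii) there is a counterexample whose prefixes have at most $L_2$ events and timestamps at least $-N-(M+1)L_2$.*

*Proof.* If $(s,s')$ is a counterexample, then $\Sigma_s$ and $\Sigma_{s'}$ are in conflict by Lemma 9(a,b) and Corollary 7(a). So (i) implies (ii).

Assume (ii). By Lemmas 11 and 9(a), we may suppose that the windows $z,z'$ have at most $\ell$ events. Choose realising traces $r,r'$ as in Lemma 9(c). By Lemma 9(a), the prefixes $rz$ and $r'z'$ agree on $\Gamma_1$ after every short continuation, and they disagree on $\Gamma_2$ after some continuation. By Corollary 7(a), they form a counterexample. This gives (iii), which trivially implies (i). ∎

**Algorithm 1** (deciding policy change).

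1. Compute $L_1$, $\ell$ and $L_2$, finding the values of $L$ by exhaustive search.
2. Write a first-order sentence stating that some two prefixes within the bounds of Lemma 12(iii) agree on $\Gamma_1$ after every short continuation and disagree on $\Gamma_2$ after some short continuation.
3. Evaluate the sentence on the empty diagram using Lemma 10. Return 0 if it is true, and 1 otherwise.

**Theorem 13.** *Algorithm 1 decides* PolicyChange\* *for past-punctual MTL with real-time semantics. The problem is in $\mathbf F_{\omega^\omega}$.*

*Proof.* *Correctness.* The sentence in step 2 exists because all traces involved have bounded length. Their timestamps become real variables, and their predicate sets are enumerated. The answer is correct by Lemma 12 and Corollary 7(a).

*Complexity.* The algorithm evaluates $L$ twice. Each evaluation takes time elementary in the parameters and the result, and all other steps take primitive recursive time. The two evaluations are nested, but both use alphabets of size at most $p=\max(p(2),p(k))$, which is elementary in the input size.

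Choose a primitive recursive $g$ as in (F1) that dominates $x^2$ and the finitely many primitive recursive bounds just mentioned. Put $h(x)=x\,g(x)$ and $f=F_{h,\omega^{p-1}}$, so that $f\ge g$ on positive arguments. For $x\ge p$, (F1) shows that bad sequences over $p$ letters with $|u_a|<x+a$ have length at most $f(f(x))$.

The running time is therefore at most $f^c(x)$, where $c$ is an absolute constant and $x\ge\max(c,p)$ is elementary in the input size. Finally,
$$f^c(x)\le f^{x+1}(x)=F_{h,\omega^{p-1}+1}(x)\le F_{h,\omega^\omega}(x).$$
The last inequality holds because unfolding the definition of $F_{h,\omega^\omega}(x)$ passes through the index $\omega^{p-1}+1$ when $x\ge p$. Now apply (F2). ∎

The matching lower bound is the easy direction. The reduction in [8] would serve equally well.

**Theorem 14.** PolicyChange\* *is $\mathbf F_{\omega^\omega}$-hard, already for single pMTL formulae.*

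*Proof.* Given a pMTL formula $\psi$, take $\Gamma_1=\{\mathsf{true}\}$ and $\Gamma_2=\{\bullet\psi\}$. The relation $\sim_{\Gamma_1}$ relates all prefixes. If $\psi$ is unsatisfiable, so does $\sim_{\Gamma_2}$. Otherwise, any one-event continuation separates a prefix satisfying $\psi$ from the empty prefix. The claim follows from (F3), since the class is closed under complement. ∎

## 5 Computing Policy Change

Efficiency only makes sense for a concrete monitor. For a set $\Gamma$ of pMTL formulae, we use the *context monitor*. Its states are past contexts $W$ on $[0,\infty)$, over the since-subformulae of $\Gamma$. They have finitely many breakpoints, none beyond the largest constant of $\Gamma$, and are stored as sorted lists of breakpoints with values. The initial state is $\mathbf 0$.

On reading $\sigma$ with delay $\delta$, the monitor labels the event $e=(\sigma,\delta)$ validly in $W$ and outputs the members of $\Gamma$ in the label. It then moves to the state $x\mapsto(W\triangleright e)(x+\delta)$. This monitor is correct by (C1)–(C5).

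**Theorem 15.** *Let $\Gamma_1,\Gamma_2$ be sets of pMTL formulae with ${\sim_{\Gamma_1}}\subseteq{\sim_{\Gamma_2}}$. Within the time bound of Theorem 13, one can construct a program that implements policy change between their context monitors. On a state with $b$ breakpoints, the program takes $O(b+1)$ steps, counting arithmetic operations on timestamps as single steps. The implied constant depends only on $\Gamma_1$ and $\Gamma_2$.*

The program does not recover a prefix that leads to the given state. It finds a summary that explains the state and all of whose small sub-summaries are realised. This is a search in a fixed finite automaton, and Lemma 11 shows that any such summary yields a correct new state.

The theorem covers treelike change too. For $\Gamma_2=\mathrm{sub}(\phi_2)$, bisimilar states are equal, so the program returns exactly the state that the new monitor would have reached.

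The cost of preprocessing is inherent, even if change is promised to be possible.

**Proposition 16.** *No algorithm running in multiply-recursive time computes $C(W)$ from $\phi_1$, $\phi_2$ and $W$, for a function $C$ implementing policy change between the context monitors, on all pairs of pMTL formulae for which change is possible.*

*Proof.* Let $\psi$ be a pMTL formula. By (F3) and closure under complement, we can compute in multiply-recursive time a pMTL formula $\psi'$ that is satisfiable iff $\psi$ is not. Put $\phi_1=\blacklozenge(\psi\vee\psi')$ and $\phi_2=\blacklozenge\psi$. Either the two are equivalent or $\phi_2$ is unsatisfiable, so change is possible.

Let $W$ be the constant context $\{\phi_1\}$. It reports $\phi_1$ forever, so it is bisimilar to the state reached on a prefix satisfying $\psi\vee\psi'$. Hence $C(W)$ reports $\phi_2$ on the next event iff $\psi$ is satisfiable. An algorithm as in the statement would contradict (F3). ∎

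## 6 Policy Change with Punctual Future Operators

Reversing time exchanges pMTL and future MTL and preserves satisfiability. It does not preserve policy change, since prefixes and continuations play different roles.

**Theorem 17.** PolicyChange\* *is undecidable for single policies of the form $\mathrm{first}(\psi)$ with $\psi$ in future MTL. This holds even if the only punctual interval is $[1,1]$ and the target policy is fixed and equivalent to $\bullet\,\mathsf{end}$, for a predicate $\mathsf{end}$.*

Thus one cannot decide whether a monitor for a future formula must remember whether the last event carried $\mathsf{end}$.

The reduction starts from a deterministic Turing machine $\mathcal T$ on a blank one-way infinite tape. It is undecidable whether $\mathcal T$ visits every cell, since a machine can simulate another one while marking a fresh cell after each step.

We define *seeds*, which lay out a finite blank tape, and *runs*, which simulate $\mathcal T$ on it. As in [13], future MTL cannot prevent extra cells from being inserted. We therefore restart $\mathcal T$ with one cell fewer whenever it reaches the end of the tape, and require that only one cell remains at the end. To get below its initial length, the tape must at some point be traversed without any insertion.

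**Lemma 18.** *Every seed extends to a run iff $\mathcal T$ visits every cell.*

Appendix A.4 gives the definitions and turns this lemma into a proof of Theorem 17.

## 7 Conclusion

The treelike assumption can be removed from real-time policy change at no cost in complexity, and non-punctual future operators can be added as well. Punctual future operators make the problem undecidable. For pMTL, a change that is possible can be carried out in linear time, although the constant from our construction is far too large for practical use.

We have not determined the exact complexity for MITL, where no operator is punctual and the lower bound of Theorem 14 does not apply. Nor have we treated the synthesis of change functions for monitors with future operators.

## A Detailed Proofs

### A.1 Contexts and Shortening

**Proof of Lemma 2.** We have $q_i(s)\simeq q_i(s')$ iff $s\sim_{\Gamma_i}s'$. If $C$ implements policy change and $s\sim_{\Gamma_1}s'$, then $C(q_1(s))$ is bisimilar to both $q_2(s)$ and $q_2(s')$, so $s\sim_{\Gamma_2}s'$. Conversely, given the inclusion, put $C(q)=q_2(s)$ for any $s$ with $q\simeq q_1(s)$, and choose $C(q)$ arbitrarily if there is no such $s$. ∎

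**Proof of Lemma 5.** Fix $\eta=\alpha\,\mathsf U_I\,\beta$. The set $\{x:\eta\in(r\triangleleft\mathbf 0)(x)\}$ is a finite union of intervals $\tau-I$ with $\tau\ge t$.

- If $I$ is unbounded, the union is empty or a half-line with endpoint at least $t-M$.
- If $I\subseteq\{0\}$, the union meets $(-\infty,t]$ at most in $t$.
- Otherwise, each component of the union has length at least $1$ and lies in $[t-M,\infty)$. So at most $M+1$ components meet $(-\infty,t]$.

Each $\eta$ thus contributes at most $2(M+1)$ breakpoints, all in $[t-M,t]$. ∎

**Proof of Lemma 6.** It suffices to replace a trace with more than $L(k,\ell)$ events by a strictly shorter one satisfying (a) and (b). The hypotheses then hold for $\tilde r$, $\pi t_1$, $\pi D$ and $\pi Y^m$, so we can repeat the step and compose the retimings.

*Encoding cuts.* Number the events $1,\dots,|r|$. For the cut after event $i$, put
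$$V_i^m=V^m\triangleright r^m_{\le i},\qquad Y_i^m=r^m_{>i}\triangleleft Y^m,\qquad D_i=D\cup\{\tau_{i+1},\dots,\tau_{|r|}\}.$$
Each $V_i^m$ is constant on $(\tau_i+M,\infty)$ by (C4), and each $Y_i^m$ is generated after $\tau_i$.

The *phase* of $x$ is the fractional part of $x-\tau_i$. A phase is *rigid* if it is $0$ or the phase of a breakpoint of some $Y_i^m$ on $(-\infty,\tau_i]$. By Lemma 5, there are at most $kK+1$ rigid phases. The points of $[\tau_i-M,\tau_i]$ with rigid phase divide $(-\infty,\tau_i]$ into single points and open intervals, on each of which all $Y_i^m$ are constant.

We encode the cut as a word $u_i$.

- Its first letter is a *header*. It records the number of rigid phases and the list of these constant values, from left to right.
- There follows one letter for each phase $f$ that is rigid or is the phase of a point of $D_i\cap[\tau_i,\tau_i+M]$, in increasing order of $f$. The letter records whether $f$ is rigid, together with the values $V_i^m(\tau_i+f+a)$ for all $m$ and $a=0,\dots,M+1$.

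Headers and phase letters come from disjoint alphabets. Their total size $p(k)$ is elementary in $n+M+k$. Since $D\cap[\tau_i,\tau_i+M]\subseteq[t_1,t_1+M]$, we have $|u_{|r|-a}|\le kK+\ell+2+a$.

*Comparing two cuts.* As $|r|>L(k,\ell)$, the sequence $u_{|r|},\dots,u_1$ is not bad. So there are $i<j$ such that $u_j$ embeds in $u_i$. Their headers are equal, so the embedding matches the rigid phases bijectively. In particular, it maps phase $0$ to phase $0$.

Extend the induced map on phases to an increasing bijection $\rho$ of $[0,1)$. Define a retiming by $\pi(\tau_j+f+a)=\tau_i+\rho(f)+a$ for $f\in[0,1)$ and $a\in\mathbb Z$. Then, for all $m$,
$$\pi Y_j^m=Y_i^m\ \text{ on }(-\infty,\tau_i],\qquad\qquad\pi V_j^m=V_i^m\ \text{ on }\pi D_j.\tag{1}$$
The first equation follows from the headers. For points of $D_j$ up to $\tau_j+M$, the second follows from the phase letters. Beyond that point both contexts are constant, and their values are recorded in the letter of phase $0$ with $a=M+1$.

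*Removing the middle.* Let $\tilde r^m=r^m_{\le i}\cdot\pi(r^m_{>j})$. These are labellings of a single trace $\tilde r$, which is shorter than $r$ and has timestamps in $[t_0,\pi t_1]$.

By (1) and (C2), the first factor is valid in $(V^m,\pi Y_j^m)$. By (C5), the second factor is valid in $(\pi V_j^m,\pi Y^m)$. Its timestamps lie in $\pi D_j$, so it is also valid in $(V_i^m,\pi Y^m)$. Hence $\tilde r^m$ is valid in $(V^m,\pi Y^m)$ by (C3).

Finally, (1), (C2) and (C5) give
$$(\tilde r^m\triangleleft\pi Y^m)(x)=(r^m_{\le i}\triangleleft\pi Y^m_j)(x)=(r^m_{\le i}\triangleleft Y^m_i)(x)=(r^m\triangleleft Y^m)(x)$$
for $x\le t_0$, and
$$(V^m\triangleright\tilde r^m)(\pi x)=(\pi V_j^m\triangleright\pi r^m_{>j})(\pi x)=(V^m\triangleright r^m)(x)$$
for $x\in D$. ∎

**Proof of Corollary 7.** (a) Write the continuation as $re$, where $e$ is its last event and has timestamp $t_1$. Let $s^1r^1e^1$ and $s^2r^2e^2$ be the true labellings of the two extended prefixes. Apply Lemma 6 with two pairs of contexts, $V^m=\mathbf 0\triangleright s^m$ and $Y^m=e^m\triangleleft\mathbf 0$, and with $t_0=0$ and $D=\{t_1\}$.

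By its conclusions (a) and (b), together with (C2) and (C3), each trace $s^m\cdot\tilde r^m\cdot\pi e^m$ is valid in $(\mathbf 0,\mathbf 0)$. So the continuation $\tilde r\cdot\pi e$ has at most $L_1$ events and produces the same two last labels.

Now reduce every gap longer than $M+1$ to $M+1$, including the gap between $0$ and the first event of the continuation. Distances across such a gap exceed $M$ both before and after this change, so no label changes. The resulting continuation is short.

(b) Use the same argument with $V^1=V$ and $V^2=V'$. Events moved by the reduction of gaps stay in $(M,\infty)$, where both contexts are constant. ∎

### A.2 Summaries and Windows

**Proof of Lemma 9.** (a) A sub-summary imposes a subset of the original conditions and keeps the last event of the window. For the second claim, let the scenario $m$ and the labelling $v$ witness the prediction. Then $r^mv$ is valid in $(\mathbf 0,\mathbf 0)$ by (C2) and (C3), so it is the true labelling by (C1).

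(b) Let $r$ consist of the events of $s$ before time $-N$, and let $z$ be the rest. For a continuation $w$, split the true labelling of $sw$ as $r_wv_w$, where $r_w$ labels $r$. Put $V_w=\mathbf 0\triangleright r_w$ and $Y_w=v_w\triangleleft\mathbf 0$.

Since $N>M$, the context $V_w$ is constant on $[0,\infty)$. The restriction of $Y_w$ to $(-\infty,-N]$ determines $r_w$, and hence $V_w$. It suffices to show that this restriction takes at most $k$ values as $w$ varies. The corresponding pairs $(V_w,Y_w)$, repeated if necessary, are then the scenarios of $\Sigma_s$.

The *depth* of a formula is its nesting depth of until operators. Put $c_j=-1-jM$, so that $c_j\ge-N$ for $j\le n$. For $\eta=\alpha\,\mathsf U_I\,\beta$ of depth $j$, consider the time-points of $sw$ with timestamps greater than $c_{j-1}$. Let the bit $b_\eta(w)$ say whether one of them satisfies $\beta$ while all earlier ones among them satisfy $\alpha$.

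Suppose that $w$ and $w'$ have the same bits. We show by induction on formulae that a formula of depth $j$ has the same values in $sw$ and $sw'$ at all time-points with timestamps at most $c_j$. Only the case $\eta=\alpha\,\mathsf U_I\,\beta$ needs an argument.

Let $x\le c_j$. Remove from the labelled trace $sw$ an initial segment whose timestamps are at most $c_j$, and call the remainder $v$. We have $\eta\in(v\triangleleft\mathbf 0)(x)$ iff $v$ contains a *witness*: a $\beta$-time-point whose distance from $x$ lies in $I$ and which is preceded in $v$ only by $\alpha$-time-points.

By induction, the witnesses with timestamps at most $c_{j-1}$ are the same for $w$ and $w'$. All later time-points are at distance greater than $M$ from $x$. So a later witness exists iff $I$ is unbounded, $\alpha$ holds throughout $v$ up to time $c_{j-1}$, and $b_\eta(w)=1$. This condition is also the same for $w$ and $w'$.

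Taking $v$ to start just after a given time-point completes the induction. Taking $v=v_w$ shows that $Y_w=Y_{w'}$ on $(-\infty,-N]$. There are only $k$ bit vectors, which proves (b).

(c) Apply Lemma 6 to a realising trace, with the contexts $(\mathbf 0,Y^m)$ and $t_1=-N$. Let $D$ consist of $[0,\infty)$ and the timestamps of the window. As $N>M$, at most $\ell$ points of $D$ lie in $[-N,-N+M]$. By conclusion (b) of that lemma and (C5), the trace $\pi^{-1}\tilde r$ realises the summary. If the window is empty, so are the original trace and $\tilde r$.

Finally, reduce every gap longer than $M+1$ to $M+1$, including the gap up to $-N$, by moving earlier events forward. The moved events stay below $-N-M$, where each $Y^m$ is constant. So the labels are unchanged, as are the resulting past contexts on $[-N,\infty)$. ∎

**Proof of Lemma 10.** The set of all codes is regular. Represent a free position variable by a mark on a letter, and a free real variable by an additional word with one position. We use induction on formulae.

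The atom $x-y\le c$ holds iff either $\lfloor x\rfloor-\lfloor y\rfloor<c$, or this difference equals $c$ and the column of $x$ is not to the right of the column of $y$. Two positions of one word are ordered by their timestamps, with ties resolved by their order in the column. So all atoms define regular sets of codes. Boolean connectives are handled by product and by complement within the set of codes.

For an existential quantifier, erase the mark or the additional position. In the latter case, also erase its column if that column becomes empty and is not the first. This is a finite-state transduction. If a code $u$ is mapped to the code of some diagram, that diagram has an extension with code $u$, because a new fractional part can be chosen between any two old ones or above the largest. So the image of the regular set for the quantified formula's body is the required set.

Each step costs at most one exponential. ∎

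**Proof of Lemma 11.** Represent a summary by three timed words:

1. the window, with each event annotated by the values of the $V^m$ at its timestamp;
2. one position at time $0$, carrying the values $V^m(0)$;
3. positions at $-N-M-1$, at $-N$, and at the breakpoints of the $Y^m$, each carrying the values at that point and on the interval up to the next position.

By Lemma 5, the third word has at most $kK+2$ positions.

Fix the length and predicate sets of a short continuation $w$, and treat its timestamps as real variables. Let $v$ be the valid labelling of $zw$ in $(V^m,\mathbf 0)$. Membership of a formula in a label of $v$ is first-order definable by recursion on the formula, unfolding $\triangleright$ and $\triangleleft$ into the usual witness conditions. So is membership in $(v\triangleleft\mathbf 0)(x)$. Both $v\triangleleft\mathbf 0$ and $Y^m$ are constant below $-N-M$, so they need only be compared on $[-N-M-1,-N]$.

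Finite conjunctions and disjunctions account for lengths, predicate sets, scenarios and labels. Hence conflict is expressed by a sentence computable in time primitive recursive in $L_1$ and the input. Let its automaton from Lemma 10 have $A$ states.

Take the code of two summaries in conflict. *Protect* all positions except the non-final events of the two windows. At most $d=2(kK+4)$ positions are protected. Also protect the first column and every column containing a protected position.

Among any $A$ consecutive unprotected columns, the automaton repeats a state at two column boundaries. Delete the columns between these boundaries. Repeating this leaves at most $(d+1)A$ columns. In the same way, within each column, shorten every run of unprotected positions to fewer than $A$ positions.

The resulting word is accepted, so it is a code, and it has at most $\ell=((d+1)A)^2$ positions. No columns were merged. It is therefore the code of the diagram obtained by deleting the corresponding events and keeping all other timestamps. That diagram represents two sub-summaries in conflict. ∎

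### A.3 Computing Policy Change

**Proof of Theorem 15.** Here $\Phi_{\mathsf U}=\emptyset$ and $k=1$, so a summary is a pair $\Sigma=(z,V)$. Label $z$ validly in $V$, and let $W_\Sigma$ be the restriction of $V\triangleright z$ to $[0,\infty)$. For each continuation, $\Sigma$ predicts exactly one label, namely the last label of its valid labelling in $W_\Sigma$.

Call $\Sigma$ *plausible* if each of its sub-summaries with at most $\ell$ window events is realised. Realised summaries are plausible by Lemma 9(a). By Lemma 9(c), plausibility is first-order: one quantifies over at most $\ell$ positions of the window, and over a realising trace of bounded length and duration.

Represent a state by a timed word with positions at $0$, at $M$ and at its breakpoints, each carrying the values at that point and just after it. Consider the following first-order property of a diagram $(W_1,\Sigma,W_2)$:

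1. $\Sigma$ represents a plausible summary, so in particular equal timestamps carry equal annotations;
2. $W_1$ and $W_\Sigma$ give the same verdicts for $\Gamma_1$ on all short continuations;
3. $W_2$ represents the restriction of $W_\Sigma$ to the subformulae of $\Gamma_2$.

The preprocessing builds its automaton using Lemma 10. This takes time primitive recursive in $L_2$, $L_1$ and the input, and so stays within the bound of Theorem 13.

*The program.* Given $W_1$, compute its code by merging the $M+1$ sorted lists of positions with equal integer part. Then search for an accepted code that becomes the code of $W_1$ when $\Sigma$ and $W_2$ are erased. This is a path search in the product of the input code with a fixed finite-state transducer, a graph of size $O(b+1)$. Breadth-first search finds a path of length $O(b+1)$ if one exists. If none exists, return the initial state.

Give the new columns equally spaced fractional parts between their old neighbours, using $1$ as the right end. By Lemma 10, the resulting diagram satisfies conditions 1–3. Read off $W_2$, drop redundant positions, and return it. It is a state of the second monitor, because $V$ is constant on $[0,\infty)$ and (C4) applies with the largest constant of $\Gamma_2$. All of this takes $O(b+1)$ steps.

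*Correctness.* Let $W_1\simeq q_1(s)$. The summary $\Sigma_s$ satisfies conditions 1 and 2, so the search succeeds, with some summary $\Sigma$. By condition 2, the labels predicted by $\Sigma$ and $\Sigma_s$ agree on $\Gamma_1$ for all short continuations.

Suppose $W_2\not\simeq q_2(s)$. By Corollary 7(b), the labels predicted by $\Sigma$ and $\Sigma_s$ disagree on $\Gamma_2$ for some short continuation. So the two summaries are in conflict. Lemma 11 gives sub-summaries in conflict with at most $\ell$ window events, and both are realised because $\Sigma$ and $\Sigma_s$ are plausible. By Lemma 12 there is a counterexample, contrary to the hypothesis. ∎

### A.4 Punctual Future Operators

Assume that $\mathcal T$ never moves off the left end of its tape, and that a halting configuration repeats forever. Write configurations over an alphabet $\mathcal A$ of tape symbols and *head letters*, which are pairs of a state and a symbol. Let $\mathsf b$ be the blank, $\mathsf h$ the initial head letter, and $\star$ a border symbol.

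A function $\mathrm{next}(a,a',a'')$ gives the new content of a cell $a'$ with neighbours $a,a''\in\mathcal A\cup\{\star\}$. It computes the successor of a finite configuration correctly as long as the head is not on the last cell. The predicates are $\mathcal A\cup\{\star,\mathsf{end},\mathsf{go}\}$.

A *seed* is a prefix with strictly increasing timestamps, duration less than $1$, and predicate sets
$$\{\star\},\ \{\mathsf h\},\ \{\mathsf b\},\ \dots,\ \{\mathsf b\},\ \{\mathsf b,\mathsf{end}\},$$
where $\{\mathsf b\}$ occurs zero or more times.

Consider a trace with strictly increasing timestamps in which each event carries exactly one letter of $\mathcal A\cup\{\star\}$. Suppose that its first and last events carry $\star$, and that consecutive $\star$-events are exactly one time unit apart. The words between consecutive $\star$-events are its *rows*. A row is *initial* if it lies in $\mathsf h\mathsf b^*$, and *finished* if it ends with a head letter. The *copy* of an event is the event exactly one time unit later, if there is one.

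Such a trace is a *run* if the following conditions hold. They ignore $\mathsf{end}$ and $\mathsf{go}$.

- **(R1)** The first row is initial, and the last row is $\mathsf h$.
- **(R2)** In each unfinished row other than the last, every event has a copy, whose letter is given by $\mathrm{next}$.
- **(R3)** In each finished row other than the last, every event except the final one has a copy, and the following row is initial.

**Proof of Lemma 18.** Suppose that $\mathcal T$ visits every cell. Extend a seed by applying (R2) and (R3) without inserting extra events. The head eventually reaches the end of the row, and the simulation restarts with one cell fewer. Stop when one cell remains. The result is a run.

Conversely, take a run that extends a seed with $m_0\ge2$ cells. Its first row has some length $m\ge m_0$. By (R1), there is a first row shorter than $m$; call it row $j+1$. By (R2) and (R3), row $j$ is finished and has length exactly $m$.

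Let $i\le j$ be least such that rows $i,\dots,j-1$ are unfinished. Row $i$ is initial by (R1) or (R3). The lengths of rows $i,\dots,j$ are non-decreasing and at least $m$, so they all equal $m$. Thus no event is inserted in these rows, and they are consecutive configurations of $\mathcal T$. In row $j$ the head is on cell $m\ge m_0$. Since $m_0$ was arbitrary, $\mathcal T$ visits every cell. ∎

**Proof of Theorem 17.** *The formulae.* Let $\mathit{head}$ be the disjunction of the head letters, and put
$$\mathit{inc}=\bigcirc_{(0,\infty)}\mathsf{true},\qquad \mathit{more}=\Diamond(\star\wedge\bigcirc\mathsf{true}),$$
$$\mathit{fin}=(\neg\star)\,\mathsf U^{\le}(\mathit{head}\wedge\bigcirc\star),\qquad \mathit{ini}=\bigcirc(\mathsf h\wedge(\mathsf b\,\mathsf U\,\star)).$$
At an event inside a row, $\mathit{more}$ says that the row is not the last, and $\mathit{fin}$ says that it is finished.

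Runs are defined by a formula $\mathit{run}$. It states that every event carries exactly one letter, and it has the following further conjuncts, for all $a'\in\mathcal A$ and $a,a''\in\mathcal A\cup\{\star\}$:
$$\begin{aligned}
&\star\wedge\Box(\bigcirc\mathsf{true}\to\mathit{inc})\wedge\Box\bigl(\star\wedge\bigcirc\mathsf{true}\to(\neg\star)\,\mathsf U_{[1,1]}\,\star\bigr),\\
&\mathit{ini}\wedge\Diamond^{\le}\bigl(\star\wedge\bigcirc(\mathsf h\wedge\bigcirc(\star\wedge\neg{\bigcirc}\mathsf{true}))\bigr),\\
&\Box\bigl(a\wedge\bigcirc(a'\wedge\mathit{more}\wedge\neg\mathit{fin}\wedge\bigcirc a'')\to\bigcirc\Diamond_{[1,1]}\mathrm{next}(a,a',a'')\bigr),\\
&\Box\bigl(\neg\star\wedge\mathit{more}\wedge\mathit{fin}\wedge\neg{\bigcirc}\star\to\Diamond_{[1,1]}\mathsf{true}\bigr)\wedge\Box\bigl(\mathit{head}\wedge\mathit{more}\wedge\bigcirc\star\to\bigcirc\mathit{ini}\bigr).
\end{aligned}$$

The formula $\mathit{mark}=\mathsf{end}\wedge\bigcirc(\mathsf{go}\wedge\neg\Diamond\mathsf{go})$ holds at no more than one time-point, namely just before the last $\mathsf{go}$-event. Write $[X]$ for the formula saying that the current predicate set is exactly $X$. Then
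$$\mathit{seed}=[\star]\wedge\mathit{inc}\wedge\Diamond_{(0,1)}\mathit{mark}\wedge\bigcirc\Bigl([\mathsf h]\wedge\mathit{inc}\wedge\bigl(([\mathsf b]\wedge\mathit{inc})\,\mathsf U\,([\mathsf b,\mathsf{end}]\wedge\mathit{mark})\bigr)\Bigr)$$
says that the trace up to the marked time-point is a seed, up to a shift in time. Put
$$\phi_1=\mathrm{first}\bigl(\Diamond^{\le}\mathit{mark}\wedge(\mathit{seed}\to\mathit{run})\bigr),\qquad\phi_2=\mathrm{first}\bigl(\Diamond^{\le}(\mathsf{end}\wedge\bigcirc\neg{\bigcirc}\mathsf{true})\bigr).$$
The policy $\phi_2$ is equivalent to $\bullet\,\mathsf{end}$. So $\sim_{\phi_2}$ has two classes: the prefixes whose last event carries $\mathsf{end}$, and all others. By Lemma 18, it remains to show that ${\sim_{\phi_1}}\subseteq{\sim_{\phi_2}}$ iff every seed extends to a run.

*Suppose that every seed extends to a run.* Let $s$ end with an $\mathsf{end}$-event, and let $s'$ not do so. There is a continuation $w$ in which exactly the first event carries $\mathsf{go}$ and such that $sw$ satisfies $\phi_1$. If $s$ is a seed, take an extension to a run and set $\mathsf{go}$ accordingly. Otherwise, take a single $\mathsf{go}$-event. The trace $s'w$ has no marked time-point, so it violates $\phi_1$. Hence $s\not\sim_{\phi_1}s'$, and the inclusion holds.

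*Suppose that some seed $s$ does not extend to a run.* Let $s'=(\emptyset,0)$, and consider any continuation $w$.

If $w$ itself contains a marked time-point, then $\mathit{seed}$ fails on both $sw$ and $s'w$. It fails on $sw$ because an $\mathsf{end}$-event precedes the mark, and on $s'w$ because of the first event. So both traces satisfy $\phi_1$.

Otherwise, $s'w$ has no marked time-point. The trace $sw$ either has none, or is marked at the end of $s$ and is not a run. So both traces violate $\phi_1$.

Thus $s\sim_{\phi_1}s'$, whereas $s\not\sim_{\phi_2}s'$. ∎
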